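\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Optimal dimension bound for high emergence]{The optimal dimension bound for high emergence in the presence of a hyperbolic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism preserving a non-atomic ergodic hyperbolic measure $\mu$ of unstable dimension $d^u_\mu$. We prove that the points with high pointwise emergence form a set of Hausdorff dimension at least $\dim E^s+d^u_\mu$. No condition on the Lyapunov spectrum or on the partial dimensions is needed. The same bound holds for the points whose emergence is stretched exponential of any prescribed order $\beta\in(0,\dim_H\mu]$. Examples show that both the bound and the range of $\beta$ are optimal.
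\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Emergence, introduced by Berger \cite{Be17}, counts the probability measures needed to describe the statistics of a dynamical system with a given precision. Kiriki, Nakano and Soma \cite{KNS} defined a version for a single orbit. The \emph{pointwise emergence} of $x$ at scale $\epsilon$ is the number of $\epsilon$-balls needed to cover the accumulation set of the empirical measures
\begin{equation}\label{eq:empirical}
\delta^n_x=\frac1n\sum_{k=0}^{n-1}\delta_{f^kx},\qquad n\ge1 .
\end{equation}
It is \emph{high} if it grows faster than every power of $1/\epsilon$. Such a point is in particular \emph{irregular}: the sequence \eqref{eq:empirical} diverges. We refer to \cite{Be26} for a recent survey.

No invariant measure charges the irregular points, so their size is measured by entropy or dimension. They have full entropy and full dimension in the full shift \cite{PP}, and in mixing subshifts of finite type and conformal horseshoes \cite{BS}. Nakano and Zelerowicz \cite{NZ} proved the same for the points with high emergence in mixing subshifts of finite type; see \cite{JCL} for more general shifts.

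Zelerowicz \cite{Z} carried the question over to $C^{1+\alpha}$ diffeomorphisms with a hyperbolic measure $\mu$. Under two conditions on the exponents and the partial dimensions of $\mu$, she bounded the dimension of the set of points with high emergence from below (Theorem \ref{thm:Z}). Her bound equals $\dim E^s+d^u_\mu$ if $\mu$ is an SRB measure or has a single positive exponent, and it is strictly smaller in every other case. The same two cases appear in related work. The dimension approximation theorems of \cite{WQC} and \cite{CWZ} concern, respectively, SRB measures and measures with one exponent of each sign. The lower bound for the irregular set in \cite{BNRR} concerns hyperbolic sets that are conformal in the unstable direction.

In this paper we prove the bound $\dim E^s+d^u_\mu$ for every non-atomic ergodic hyperbolic measure (Theorem A). We also prescribe the growth of the emergence: it can be $\exp(\epsilon^{-\beta+o(1)})$ for any $0<\beta\le\dim_H\mu$. Neither the bound nor the range of $\beta$ can be improved in general (Theorem B).

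Without conformality, entropy and exponents do not determine dimension. We therefore select orbit segments that retain the \emph{partial} entropies of $\mu$ along all strong unstable manifolds. Also, stable holonomies need not be Lipschitz, so an estimate on one unstable manifold does not directly give an estimate in the ambient manifold. For this reason we count the stable discs that meet an arbitrary ball.

\subsection{Structure of the paper}
Section \ref{sec:setting} contains the definitions and the statements. In Section \ref{sec:alphabet} we select the orbit segments. We use them to produce points with prescribed emergence in Section \ref{sec:emer}, and we finish the proof of Theorem A in Section \ref{sec:dim}. Theorem B is proved in Section \ref{sec:sharp}.

\section{The setting and the main results}\label{sec:setting}

Let $M$ be a closed Riemannian manifold and $f:M\to M$ a $C^{1+\alpha}$ diffeomorphism, $\alpha>0$. Let $\mu$ be a non-atomic ergodic invariant probability measure which is hyperbolic, that is, has no zero Lyapunov exponent. Such a measure has exponents of both signs. We list them in decreasing order,
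\[
\lambda_1>\dots>\lambda_l>0>\lambda_{l+1}>\dots>\lambda_q,
\]
with multiplicities $n_1,\dots,n_q$. Thus $\dim E^u=n_1+\dots+n_l$ and $\dim E^s=\dim M-\dim E^u$. For $1\le i\le l$ and almost every $x$, the set
\[
W^i(x)=\Big\{y:\limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)\le-\lambda_i\Big\}
\]
is an immersed manifold, and $W^u(x)=W^l(x)$ is the unstable manifold of $x$. We write $d^u_\mu$ and $d^s_\mu$ for the pointwise dimensions of the conditional measures of $\mu$ on unstable and stable manifolds, and $h=h_\mu(f)$.

We use the following results of Ledrappier and Young \cite[Theorem C$'$ and Section 9]{LY} and of Barreira, Pesin and Schmeling \cite{BPS}. For their validity in class $C^{1+\alpha}$ see \cite[Appendix]{BPS} and \cite{Br}.

\begin{thm}\label{thm:LY}
There are numbers $d_i\in[0,n_i]$ and measurable partitions $\xi_i$, for $1\le i\le l$, such that:
\begin{enumerate}
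\item for almost every $x$, the atom $\xi_i(x)$ is a neighborhood of $x$ in $W^i(x)$;
\item the partitions $f^{-n}\xi_i$ increase to the partition into points as $n\to\infty$;
\item $h_i:=H_\mu(f^{-1}\xi_i\mid\xi_i)=d_1\lambda_1+\dots+d_i\lambda_i$;
\item $h_l=h$ and $d_1+\dots+d_l=d^u_\mu$.
\end{enumerate}
Moreover, for almost every $x$,
\[
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\dim_H\mu=d^u_\mu+d^s_\mu .
\]
\end{thm}

We equip the space $\mathcal P(M)$ of Borel probability measures with the first Wasserstein metric,
\[
d_W(\nu,\nu')=\sup\Big\{\int g\,d(\nu-\nu'):\Lip(g)\le1\Big\}.
\]
Note that it is induced by a norm. For $\mathcal K\subset\mathcal P(M)$, let $\mathcal N(\mathcal K,\epsilon)$ be the least number of closed $\epsilon$-balls of $\mathcal P(M)$ that cover $\mathcal K$. If $V(x)$ is the accumulation set of \eqref{eq:empirical}, the pointwise emergence of $x$ is
\[
\mathscr E_{f,x}(\epsilon)=\mathcal N(V(x),\epsilon).
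\]
The set of points with high emergence and the set of points with emergence of \emph{order} $\beta>0$ are
\[
\mathcal E_f=\Big\{x:\lim_{\epsilon\to0}\frac{\log\mathscr E_{f,x}(\epsilon)}{-\log\epsilon}=\infty\Big\},\qquad
\mathcal E_f(\beta)=\Big\{x:\lim_{\epsilon\to0}\frac{\log\log\mathscr E_{f,x}(\epsilon)}{-\log\epsilon}=\beta\Big\}.
\]
The sets $\mathcal E_f(\beta)$ are disjoint invariant subsets of $\mathcal E_f$. They are empty for $\beta>\dim M$, because by \cite[Theorem 1.3]{BB} every compact $Y\subset M$ satisfies
\begin{equation}\label{eq:box}
\limsup_{\epsilon\to0}\frac{\log\log\mathcal N(\mathcal P(Y),\epsilon)}{-\log\epsilon}\le\overline{\dim}_BY .
\end{equation}

In our notation, the result that we improve reads as follows.

\begin{thm}[{\cite[Theorem A]{Z}}]\label{thm:Z}
Suppose that all the ratios $d_i/n_i$, $1\le i\le l$, have the same value $d>0$, and that $(1-d)\lambda_1/\lambda_l<1$. Then
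\[
\dim_H\mathcal E_f\ge\dim E^s+\Big(1-(1-d)\frac{\lambda_1}{\lambda_l}\Big)\dim E^u .
\]
\end{thm}

Our main result is the following.

\begin{thmA}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, and let $\mu$ be a non-atomic ergodic hyperbolic measure. Let $\mathcal E$ be either $\mathcal E_f$, or $\mathcal E_f(\beta)$ with $0<\beta\le\dim_H\mu$. Then:
\begin{enumerate}
\item for every open set $U$ with $\mu(U)>0$,
\[
\dim_H(\mathcal E\cap U)\ge\dim E^s+d^u_\mu ;
\]
\item $\dim_H(\mathcal E\cap W^u(x))\ge d^u_\mu$ for $\mu$-almost every $x$;
\item $\dim_H(\mathcal E\cap\mathcal E^-\cap\Lambda)\ge\dim_H\mu$, where $\mathcal E^-$ is any of the corresponding sets for $f^{-1}$, and $\Lambda\supset\supp\mu$ is any locally maximal compact invariant set.
\end{enumerate}
\end{thmA}

When Theorem \ref{thm:Z} applies, we have $d^u_\mu=d\dim E^u$, and the bound in (1) is larger by $(1-d)(\lambda_1/\lambda_l-1)\dim E^u$. For example, take two simple positive exponents with $\lambda_1=2\lambda_2$. For $d=0.6$ the bound rises from $\dim E^s+0.4$ to $\dim E^s+1.2$, and for $d\le0.5$ Theorem \ref{thm:Z} does not apply.

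An SRB measure has $d^u_\mu=\dim E^u$, and an absolutely continuous measure has $\dim_H\mu=\dim M$. In the latter case Theorem A determines the whole dimension spectrum of positive orders.

\begin{cor}
If $\mu$ is an SRB measure, then $\dim_H\mathcal E_f(\beta)=\dim M$ for all $0<\beta\le\dim_H\mu$. If $\mu$ is absolutely continuous with respect to volume, then $\mathcal E_f(\beta)$ has full dimension for $0<\beta\le\dim M$ and is empty for $\beta>\dim M$.
\end{cor}

The next theorem shows that Theorem A is optimal, also for measures that are far from conformal.

\begin{thmB}
Let $\lambda_1>\dots>\lambda_l>0$, and let $n_i\ge1$ and $2\le m_i<e^{\lambda_i}$ be integers. There is a $C^\infty$ diffeomorphism of a closed manifold with a non-atomic ergodic hyperbolic measure $\mu$ such that:
\begin{enumerate}
\item the positive exponents of $\mu$ are the $\lambda_i$, with multiplicities $n_i$ and partial dimensions $d_i=n_i(\log m_i)/\lambda_i$;
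\item the three inequalities of Theorem A are equalities, the third one with $\Lambda=\supp\mu$;
\item $\mathcal E_f(\beta)=\emptyset$ for every $\beta>\dim_H\mu$.
\end{enumerate}
\end{thmB}

Up to a common rescaling of the exponents, the data $(\lambda_i,d_i)$ of these examples are dense among all data with $0\le d_i\le n_i$.

\begin{remark}
A saddle of a Morse--Smale diffeomorphism shows that atomic measures must be excluded from Theorem A. Hyperbolicity cannot be dropped either; see Remark \ref{rem:zero}. For a non-ergodic hyperbolic measure, the theorem applies to the non-atomic ergodic components.
\end{remark}

\section{Construction of the alphabet}\label{sec:alphabet}

\subsection{Summary of the proof}
As in the horseshoe constructions of Katok \cite{K} and of Avila, Crovisier and Wilkinson \cite{ACW}, we concatenate orbit segments that begin and end in a small part of a Pesin set. We select about $e^{Lh}$ segments of the same length $L$, which we call letters.

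Follow the points of a ball of radius $r$ that share their itinerary up to time $t$. As long as $re^{t\lambda_{i+1}}$ is very small, they can have separated only in the directions of the first $i$ exponents. The letters that they can follow next therefore lie almost on common leaves of $W^i$. Lemma \ref{lem:thin} bounds the number of such letters by roughly $e^{Lh_i}$, and Proposition \ref{prop:alphabet} records the resulting estimate. In Section \ref{sec:dim} we multiply these estimates over the time windows with endpoints $|\log r|/\lambda_i$. This division of time comes from \cite{LY}.

The estimate holds whatever segments were followed before time $t$. This lets us insert other segments in order to control the emergence.

\subsection{Thin sets}
Put $h_0=0$ and let $\xi_0$ be the partition into points. Set
\[
\gamma_0=1+\log\Lip(f),\qquad \gamma_i=\tfrac12(\lambda_i+\lambda_{i+1})\quad(1\le i<l).
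\]
For $0\le i<l$ and $N\in\mathbb N$, write $x\sim_{i,N}y$ if
\[
d(f^{-j}x,f^{-j}y)\le e^{-j\gamma_i}+\frac1N\qquad\text{for }0\le j\le N .
\]
This condition becomes stronger as $N$ grows.

Let $\zeta$ be a countable partition with $H_\mu(\zeta)<\infty$. Write $\zeta_k=\bigvee_{j=0}^{k-1}f^{-j}\zeta$, with $\zeta_0$ trivial. Given $L$, call an integer $k$ \emph{central} if $\sqrt L\le k\le L-\sqrt L$. A finite set $S\subset M$ is \emph{$(i,N,L)$-thin} if its points lie in distinct atoms of $\zeta_L$ and, for all $x,y\in S$ and all central $k$,
\[
\zeta_k(x)=\zeta_k(y)\quad\Longrightarrow\quad f^kx\sim_{i,N}f^ky .
\]

The next lemma is a finite-time relative of the upper semicontinuity of partial entropy, studied in \cite{HHW,LTTY}. As in \cite{HHW}, we approximate a partition into leaves by a finite partition.

\begin{lem}\label{lem:thin}
Let $0\le i<l$ and $\delta>0$. There are $N\in\mathbb N$ and measurable sets $Y_L$, with $\mu(Y_L)\to1$ as $L\to\infty$, such that every $(i,N,L)$-thin set $S\subset Y_L$ satisfies $\#S\le e^{L(h_i+\delta)}$.
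\end{lem}

\begin{proof}
\emph{Step 1: a finite partition that detects leaves.} Let
\[
U(x,r)=\{y: d(f^{-j}x,f^{-j}y)\le re^{-j\gamma_i}\text{ for all }j\ge0\}.
\]
For almost every $x$, we have $U(x,r)\subset\xi_i(x)$ when $r$ is small enough. For $i=0$ this holds because $U(x,r)=\{x\}$. For $i\ge1$, the stable manifold theorem \cite[Section 6]{Ru}, applied to $f^{-1}$ with the rate $-\gamma_i$, places $U(x,r)$ in a fixed embedded disc of $W^i(x)$ for all small $r$. These sets shrink to $x$, so Theorem \ref{thm:LY}(1) applies.

We have $f^{-k}U(x,1)\subset U(f^{-k}x,e^{-k\gamma_i})$. Hence, taking $\xi=f^k\xi_i$ with $k$ large, we find a measurable set $G_0$ such that
\[
h\,\mu(M\setminus G_0)<\delta/2,\qquad U(x,1)\subset\xi(x)\quad\text{for }x\in G_0 .
\]
By Theorem \ref{thm:LY}(2) and (3), which are trivial for $i=0$,
\[
H_\mu(\zeta_m\mid\xi)\le H_\mu(f^{-m}\xi\mid\xi)+\sum_{j=1}^mH_\mu(\zeta\mid f^{-j}\xi)=mh_i+o(m).
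\]
Using also the Shannon--McMillan--Breiman theorem, fix $m$ so that the function $I(x)=-\log\mu(\zeta_m(x))$ satisfies
\begin{equation}\label{eq:m}
\log2+1+H_\mu(\zeta_m\mid\xi)+\|I-mh_\mu(f,\zeta)\|_{L^1(\mu)}<m(h_i+\delta/2).
\end{equation}
The measurable partition $\xi$ is an increasing limit of finite partitions. So there is a finite partition $\xi'$, whose atoms are unions of atoms of $\xi$, with $H_\mu(\zeta_m\mid\xi')\le H_\mu(\zeta_m\mid\xi)+1$.

Choose a compact set $G\subset G_0$ that meets each atom of $\xi'$ in a compact set and still satisfies $h\,\mu(M\setminus G)<\delta/2$. Then there is $N$ such that
\begin{equation}\label{eq:detect}
x,y\in G,\quad x\sim_{i,N}y\quad\Longrightarrow\quad\xi'(x)=\xi'(y).
\end{equation}
Otherwise a limit of counterexamples, as $N\to\infty$, would give $x,y\in G$ in different atoms of $\xi'$ with $y\in U(x,1)\subset\xi(x)\subset\xi'(x)$.

Define $J(x)=-\log\mu\big(\zeta_m(x)\mid\xi'(x)\big)$ and
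\[
\varphi=\log2+J\mathbf 1_G+I\mathbf 1_{M\setminus G}.
\]
Since $\int J\,d\mu=H_\mu(\zeta_m\mid\xi')$ and $h_\mu(f,\zeta)\le h$, inequality \eqref{eq:m} gives
\begin{equation}\label{eq:phi}
\int\varphi\,d\mu<m(h_i+\delta).
\end{equation}

\emph{Step 2: the count.} Let $S$ be a nonempty $(i,N,L)$-thin set and $\sigma$ the uniform probability on $S$. We use Gibbs' inequality $-\sum a_j\log a_j\le-\sum a_j\log b_j$ for probability vectors $a,b$. Applied on each atom of $\zeta_k$, with $b=(\mu(C))_{C\in\zeta_m}$, it gives
\begin{equation}\label{eq:crude}
H_\sigma(\zeta_{k+m})-H_\sigma(\zeta_k)=H_\sigma(f^{-k}\zeta_m\mid\zeta_k)\le\int I\circ f^k\,d\sigma\qquad(k\ge0).
\end{equation}

Now let $k$ be central and let $R$ be an atom of $\zeta_k$. By thinness and \eqref{eq:detect}, the set $G\cap f^k(S\cap R)$ lies in a single atom $D_R$ of $\xi'$. On $R$ we use the probability vector
\[
b(C)=\tfrac12\mu(C\mid D_R)+\tfrac12\mu(C),\qquad C\in\zeta_m .
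\]
It satisfies $-\log b(\zeta_m(f^kx))\le\varphi(f^kx)$ for every $x\in S\cap R$. Thus
\begin{equation}\label{eq:fine}
H_\sigma(\zeta_{k+m})-H_\sigma(\zeta_k)\le\int\varphi\circ f^k\,d\sigma\qquad(k\text{ central}).
\end{equation}

Sum over $0\le k<L$, using \eqref{eq:fine} for central $k$ and \eqref{eq:crude} for the others. The left-hand sides add up to
\[
\sum_{k=L}^{L+m-1}H_\sigma(\zeta_k)-\sum_{k=0}^{m-1}H_\sigma(\zeta_k)\ge m\log\#S-m\int I\,d\sigma .
\]
Hence $m\log\#S\le\int\Theta_L\,d\sigma$, where
\[
\Theta_L=\sum_{k=0}^{L-1}\varphi\circ f^k+mI+\sum_{\substack{0\le k<L\\ k\text{ not central}}}I\circ f^k .
\]
By the ergodic theorem, $\Theta_L/L\to\int\varphi\,d\mu$ in $L^1(\mu)$. In view of \eqref{eq:phi}, the sets $Y_L=\{\Theta_L\le Lm(h_i+\delta)\}$ have the required properties.
\end{proof}

\subsection{Words and stable discs}\label{sec:words}
Let $c=\frac12\min_i|\lambda_i|$. Fix $\delta>0$ smaller than $c$ and than $\frac12\min_i(\lambda_i-\lambda_{i+1})$. We will let $\delta\to0$ only at the end of Section \ref{sec:dim}. Choose $0<\eta<\min(\delta,1/10)$ such that, for all $i$,
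\begin{equation}\label{eq:eta}
e^{\lambda_i-\eta}-3\eta\ge e^{\lambda_i-\delta},\qquad e^{\lambda_i+\eta}+3\eta\le e^{\lambda_i+\delta}.
\end{equation}
On $\mathbb R^{n_1}\times\dots\times\mathbb R^{n_q}$, let $|\cdot|$ be the maximum of the Euclidean norms of the $q$ blocks. Write $z=(z^u,z^s)$, where $z^u$ consists of the first $l$ blocks. Let $Q(r)=Q^u(r)\times Q^s(r)$ be the closed ball of radius $r$ about $0$.

We use Pesin charts (\cite[Section 5.6]{BP}, \cite[Section 8]{LY}), rescaled to a fixed size. There are an invariant set $Z\subset\supp\mu$ of full measure, a measurable function $\ell:Z\to[1,\infty)$ with $\ell(f^{\pm1}x)\le e^\eta\ell(x)$, and maps $\Phi_x=\exp_x\circ\, C_x$, with $C_x$ linear and measurable in $x\in Z$, such that:
\begin{itemize}
\item on $Q(e^{2+\max|\lambda_i|})$ the map $\Phi_x$ is an embedding and
\[
\ell(x)^{-1}|z-z'|\le d(\Phi_xz,\Phi_xz')\le|z-z'|;
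\]
in particular, for $r\le1$, the set $\Phi_x(Q(r))$ contains every point within distance $r/\ell(x)$ of $x$;
\item on $Q(2)$ the map $\Phi_{fx}^{-1}\circ f\circ\Phi_x$ is defined, and its derivative is within $\eta$ of a block diagonal matrix $A_x$ with $e^{\lambda_i-\eta}|v|\le|A_xv|\le e^{\lambda_i+\eta}|v|$ on the $i$-th block;
\item the same holds for $f^{-1}$, with the exponents $-\lambda_i$.
\end{itemize}

By Lusin's theorem there is a compact set $X\subset Z$ of positive measure on which $C_x$ is continuous and $\ell$ is bounded by some $\ell_0$. We may take $X$ inside any given open set of positive measure. Fix a point $p$ in the support of $\mu|_X$ and a number $0<\rho\le1/(16\ell_0)$, which may be as small as we wish. Let $X_0\subset\Phi_p(Q(\rho))$ be the intersection of $X$ with a small ball about $p$. Then $\mu(X_0)>0$.

A \emph{word} of length $n\ge1$ is a pair $(x,n)$ with $x\in X_0$ and $f^nx\in X_0$. We attach to it the $n+1$ charts
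\[
\Phi_p,\ \Phi_{fx},\ \dots,\ \Phi_{f^{n-1}x},\ \Phi_p .
\]
A \emph{string} $u$ is a finite sequence of words, and $|u|$ is the sum of their lengths. Identifying the last chart of each word with the first chart of the next, we attach charts $\Psi_0,\dots,\Psi_{|u|}$ to $u$. A point $y$ \emph{follows} $u$ if $f^ky\in\Psi_k(Q(\rho))$ for $0\le k\le|u|$. In particular, $x$ follows the word $(x,n)$. The same definitions apply to an infinite sequence of words $\omega$, and $W(\omega)$ denotes the set of points that follow $\omega$.

Put $F_k=\Psi_{k+1}^{-1}\circ f\circ\Psi_k$. The maps $\Phi_x^{-1}\circ\Phi_p$ and their inverses converge to the identity in $C^1$ as $x\to p$ in $X$. So we can take $X_0$ so small that, for all strings and all $k$,
\begin{equation}\label{eq:F}
\|DF_k-A_k\|\le2\eta\ \text{ on }Q(1),\qquad|F_k(0)|\le\eta\rho,
\end{equation}
where $A_k$ is one of the matrices $A_x$. We make these choices for $f$ and $f^{-1}$ simultaneously.

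For $0\le i\le l$, call a vector \emph{$i$-fast} if its norm is attained on one of the first $i$ blocks. No vector is $0$-fast.

\begin{lem}\label{lem:cone}
Let $z,z'\in Q(1)$, $v=z-z'$ and $v'=F_kz-F_kz'$.
\begin{enumerate}
\item If $v$ is $i$-fast, then so is $v'$, and $|v'|\ge e^{\lambda_i-\delta}|v|$.
\item If $v'$ is not $i$-fast, then $|v'|\le e^{\lambda_{i+1}+\delta}|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|v'-A_kv|\le2\eta|v|$. By \eqref{eq:eta}, the part of $v'$ in the blocks of index greater than $i$ has norm at most $e^{\lambda_{i+1}+\delta}|v|$. If $v$ is $i$-fast, the part of $v'$ in the first $i$ blocks has norm at least $e^{\lambda_i-\delta}|v|\ge e^{\lambda_{i+1}+\delta}|v|$.
\end{proof}

Suppose that $y$ and $y'$ follow the same string of length $n$, and apply the lemma with $i=l$. If their difference in the chart at time $k$ is $l$-fast, it grows by a factor at least $e^c$ at every later step. If not, it has shrunk by such a factor at every earlier step. Therefore
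\begin{equation}\label{eq:close}
d(f^ky,f^ky')\le2\rho\,e^{-c\min(k,n-k)}\qquad(0\le k\le n).
\end{equation}

\begin{lem}\label{lem:disc}
For every infinite sequence of words $\omega$ there is a $1$-Lipschitz map $\phi_\omega:Q^s(\rho)\to Q^u(\rho)$ such that
\[
W(\omega)=\{\Phi_p(\phi_\omega(z^s),z^s):z^s\in Q^s(\rho)\}.
\]
If $\omega$ and $\omega'$ begin with the same string of length $t$, then $|\phi_\omega-\phi_{\omega'}|\le2\rho e^{-ct}$.
\end{lem}

\begin{proof}
Write $F_k=A_k+g_k$ and fix $z_0^s\in Q^s(\rho)$. The equations $z_{k+1}=F_kz_k$, $k\ge0$, are equivalent to
\[
z_k^u=(A_k^u)^{-1}\big(z^u_{k+1}-g_k^u(z_k)\big),\qquad z^s_{k+1}=A_k^sz_k^s+g_k^s(z_k).
\]
By \eqref{eq:eta} and \eqref{eq:F}, the right-hand sides define a contraction, for the supremum norm, of the space of sequences in $Q(\rho)$ with the given $z_0^s$. Its unique fixed point defines $\phi_\omega(z_0^s)=z_0^u$.

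Two distinct points of the graph cannot have an $l$-fast difference, since it would grow without bound. This gives the Lipschitz constant. Finally, two points with the same coordinate $z^s$ do have an $l$-fast difference, and Lemma \ref{lem:cone}(1) gives the last assertion.
\end{proof}

\subsection{The alphabet}

\begin{prop}\label{prop:alphabet}
There are $L\in\mathbb N$, $C_1>0$ and a finite set $\mathcal A$ of words of length $L$, with $\#\mathcal A\ge e^{L(h-\delta)}$, such that the following holds. Let $0\le i<l$, let $u$ be any string, possibly empty, and let $B\subset M$ be a ball of radius $r$ with
\begin{equation}\label{eq:window}
(|u|+L)(\lambda_{i+1}+\delta)\le-\log r-C_1 .
\end{equation}
Then there are at most $e^{L(h_i+\delta)}$ words $a\in\mathcal A$ such that some point of $B$ follows $ua$.
\end{prop}

\begin{proof}
\emph{The partition.} Let $\tau(x)$ be the first return time of $x\in X$ to $X$. Set
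\[
\psi(x)=\frac1{8\ell_0}\big(e^\eta\Lip(f)\big)^{-\tau(x)}\ \text{ on }X,\qquad\psi=\frac12\ \text{ elsewhere}.
\]
By Kac's lemma, $\log\psi$ is integrable. A lemma of Ma\~n\'e \cite[Lemma 2]{Ma} then provides a countable partition $\zeta$ of finite entropy with $\diam\zeta(x)\le\psi(x)$ almost everywhere. Refining it by a finite partition, we also get $h_\mu(f,\zeta)>h-\delta/2$.

For almost every $x\in X$, all $x'\in M$ and all $k\ge1$,
\begin{equation}\label{eq:mane}
\zeta_k(x)=\zeta_k(x')\quad\Longrightarrow\quad d(f^jx,f^jx')\le\frac1{8\ell(f^jx)}\quad(0<j\le k).
\end{equation}
Indeed, let $j'<j$ be the last time before $j$ with $f^{j'}x\in X$. Then $j-j'\le\tau(f^{j'}x)$, so the distance is at most $\Lip(f)^{j-j'}\psi(f^{j'}x)\le e^{-\eta(j-j')}/(8\ell_0)$. Also $\ell(f^jx)\le\ell_0e^{\eta(j-j')}$.

\emph{The letters.} Apply Lemma \ref{lem:thin} to $\zeta$ for each $i$. Let $N$ be the largest of the resulting integers and $Y_L$ the intersection of the resulting sets. Remove from $Y_L$ the null set where \eqref{eq:mane} fails, and the points with $\mu(\zeta_L(x))>e^{-L(h-\delta/2)}$. By the Shannon--McMillan--Breiman theorem we still have $\mu(Y_L)\to1$.

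By ergodicity, $\limsup_L\mu(X_0\cap f^{-L}X_0)\ge\mu(X_0)^2$. So for arbitrarily large $L$, the set $Y_L\cap X_0\cap f^{-L}X_0$ meets at least $e^{L(h-\delta)}$ atoms of $\zeta_L$. Fix such an $L$ with
\begin{equation}\label{eq:L}
\sqrt L>N,\qquad 4\rho\,e^{-c(\sqrt L-N)}\le\frac1{2N}.
\end{equation}
Choose $\lceil e^{L(h-\delta)}\rceil$ points $x$ of this set in distinct atoms of $\zeta_L$, and let $\mathcal A$ consist of the words $(x,L)$. Put $C_1=N(\lambda_1+\delta)+\log(4N\ell_0)$.

\emph{The estimate.} Let $S$ be the set of initial points of the words counted in the statement. By Lemma \ref{lem:thin}, it suffices to show that $S$ is $(i,N,L)$-thin. Take two of these words, $a=(x,L)$ and $a'=(x',L)$, and points $y,y'\in B$ that follow $ua$ and $ua'$ respectively. Let $k$ be central with $\zeta_k(x)=\zeta_k(x')$. Write $t=|u|$ and $n=t+k$.

We first check that, up to time $n$, both orbits stay in $Q(1/4)$ in the charts of $ua$. This is clear for $y$, and for $y'$ up to time $t$. For $0<j\le k$ we have $\ell(f^jx)\le\ell_0e^{\eta\min(j,L-j)}$. Hence \eqref{eq:close}, applied to $f^ty'$ and $x'$, and \eqref{eq:mane} give
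\[
d(f^{t+j}y',f^jx)\le2\rho\,e^{-c\min(j,L-j)}+\frac1{8\ell(f^jx)}\le\frac1{4\ell(f^jx)},
\]
as needed.

Let $v_0,\dots,v_n$ be the differences of the two orbits in these charts. Then $|v_0|\le2\ell_0r$ and $|v_n|\le1$. If $v_{n-N}$ is $i$-fast, Lemma \ref{lem:cone}(1) gives
\[
|v_{n-j}|\le e^{-j(\lambda_i-\delta)}\le e^{-j\gamma_i}\qquad(0\le j\le N).
\]
Otherwise none of $v_0,\dots,v_{n-N}$ is $i$-fast. We then apply Lemma \ref{lem:cone}(2), with index $i$ up to time $n-N$ and with index $0$ afterwards. By \eqref{eq:window},
\[
|v_{n-j}|\le e^{N(\lambda_1+\delta)}\,e^{(t+L)(\lambda_{i+1}+\delta)}\,2\ell_0r\le\frac1{2N}\qquad(0\le j\le N).
\]
In both cases, \eqref{eq:close} and \eqref{eq:L} yield
\[
d(f^{k-j}x,f^{k-j}x')\le|v_{n-j}|+4\rho\,e^{-c(\sqrt L-N)}\le e^{-j\gamma_i}+\frac1N\qquad(0\le j\le N).
\]
Thus $f^kx\sim_{i,N}f^kx'$, and $S$ is thin.
\end{proof}

\section{Emergence}\label{sec:emer}

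We keep the notation of Section \ref{sec:alphabet}. By \eqref{eq:close}, there is a constant $C_0$ such that any two points $y,y'$ following the same string of length $n$ satisfy
\begin{equation}\label{eq:stat}
d_W(\delta^k_y,\delta^k_{y'})\le C_0/k\qquad(1\le k\le n).
\end{equation}

\subsection{Periodic measures}
Let $u$ be a nonempty string of arbitrary words. The map $f^{|u|}$ sends the compact set $W(uuu\cdots)$ into itself, and by \eqref{eq:close} the diameters of the successive images tend to zero. So this set contains a unique fixed point of $f^{|u|}$. Let $\nu_u$ be the invariant probability measure on its orbit, and let $\mathcal M$ be the closure of the set of all $\nu_u$.

The second assertion of the next lemma uses simplices of periodic measures, as in \cite{KNS,NZ}. The third adapts the argument by which Berger and Bochi \cite{BB} pass from separated periodic orbits to exponentially many separated measures.

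\begin{lem}\label{lem:M}
The following hold.
\begin{enumerate}
\item $\mathcal M$ is compact and convex, and $\mu\in\mathcal M$.
\item $\log\mathcal N(\mathcal M,\epsilon)/(-\log\epsilon)\to\infty$ as $\epsilon\to0$.
\item $\liminf_{\epsilon\to0}\log\log\mathcal N(\mathcal M,\epsilon)/(-\log\epsilon)\ge\dim_H\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ consist of $j$ copies of $u$ followed by $k$ copies of $v$. By \eqref{eq:stat}, $\nu_w$ is within $2C_0/|w|$ of $(j|u|\nu_u+k|v|\nu_v)/|w|$. This gives convexity. Almost every $x\in X_0$ is generic for $\mu$ and returns to $X_0$ at arbitrarily large times $n$. For these times $d_W(\nu_{(x,n)},\delta^n_x)\le C_0/n$, so $\mu\in\mathcal M$.

(2) Since $\mu\in\mathcal M$ is non-atomic, there are infinitely many distinct measures $\nu_u$. They are linearly independent, so $\mathcal M$ contains simplices of every dimension $k$. Hence $\mathcal N(\mathcal M,\epsilon)\ge c_k\epsilon^{-k}$ with $c_k>0$.

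(3) We may assume $\dim_H\mu>0$. Let $0<b<\dim_H\mu$. By Theorem \ref{thm:LY} there are $r_0>0$ and a set $E$ with $\mu(E)>0.9$ such that $\mu(B(x,r))\le r^b$ for $x\in E$ and $r<r_0$.

For small $r$, put $n=\lceil(\log r)^2\rceil$. Call $x\in X_0$ \emph{good} if there is $n(x)\in[n,2n]$ such that $f^{n(x)}x\in X_0$, and $f^jx\in E$ for at least $90\%$ of the times $0\le j<n(x)$. By the ergodic theorem, the good points have measure greater than $\mu(X_0)/2$ when $r$ is small. For good $x$ let
\[
O(x)=E\cap\{f^jx:0\le j<n(x)\}.
\]
The points whose first $2n$ iterates enter the open $r$-neighborhood of $O(x)$ have measure at most $4n^2r^b$. Thus, with $K=\lfloor\mu(X_0)r^{-b}/(16n^2)\rfloor$, we can choose good points $x_1,\dots,x_{2K}$ one after another so that the sets $O(x_k)$ are at mutual distance at least $r$.

Let $\nu_k$ be the periodic measure of the word $(x_k,n(x_k))$, and let $D_k$ be the closed $r/8$-neighborhood of $O(x_k)$. By \eqref{eq:close}, the periodic orbit is within $r/8$ of the orbit segment of $x_k$ at all but $O(|\log r|)=o(n)$ times. So $\nu_k(D_k)\ge3/4$ for small $r$.

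The sets $D_k$ are at mutual distance at least $3r/4$. Hence the functions $g_k=\max\{0,r/4-d(\cdot,D_k)\}$ have disjoint supports, and any sum of them with coefficients in $\{-1,0,1\}$ is $1$-Lipschitz. For $\sigma\in\{0,1\}^K$ define
\[
\nu^\sigma=\frac1K\sum_{k=1}^K\nu_{2k-\sigma_k}\in\mathcal M .
\]
Given $\sigma$ and $\sigma'$, let $g=\sum_k(g_{2k-\sigma_k}-g_{2k-\sigma'_k})$. If $\sigma_k\ne\sigma_k'$, then $\int g\,d\nu_{2k-\sigma_k}\ge r/8$ and $\int g\,d\nu_{2k-\sigma'_k}\le-r/8$. Therefore
\[
d_W(\nu^\sigma,\nu^{\sigma'})\ge\frac r{4K}\,\#\{k:\sigma_k\ne\sigma_k'\}.
\]

By Hoeffding's inequality, a Hamming ball of radius $K/4$ has at most $2^Ke^{-K/8}$ elements. So there are at least $e^{K/8}$ sequences $\sigma$ at mutual Hamming distance at least $K/4$. Their measures are at mutual distance at least $r/16$, and $\log\mathcal N(\mathcal M,r/40)\ge K/8$ for all small $r$. Letting $b\to\dim_H\mu$ proves (3).
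\end{proof}

We next extract a subset of prescribed order. For upper limits, an intermediate value theorem of this kind appears in \cite{CRV}. Convexity gives a true limit.

\begin{lem}\label{lem:K}
For every $0<\beta\le\dim_H\mu$ there is a compact set $\mathcal K\subset\mathcal M$ with
\[
\lim_{\epsilon\to0}\frac{\log\log\mathcal N(\mathcal K,\epsilon)}{-\log\epsilon}=\beta .
\]
\end{lem}

\begin{proof}
Consider the subsets of $\mathcal M$ of diameter at most $2^{2-j}$ whose points are more than $2^{-j}$ apart, and let $p_j$ be their largest cardinality. A homothety of ratio $1/2$ centered at $\mu$ shows that $p_j\le p_{j+1}$. Taking maximal separated sets gives $\mathcal N(\mathcal M,2^{-j})\le p_j\,\mathcal N(\mathcal M,2^{1-j})$, and hence $\mathcal N(\mathcal M,2^{-j})\le p_j^{\,j}\,\mathcal N(\mathcal M,1)$. By Lemma \ref{lem:M}(3),
\[
\liminf_{j\to\infty}\frac{\log\log p_j}{j\log2}\ge\beta .
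\]
Choose such a subset $\mathcal K_j$ with $\#\mathcal K_j=\min\{p_j,\lceil\exp(2^{j\beta})\rceil\}$. Then $\log\log\#\mathcal K_j/(j\log2)\to\beta$. The set
\[
\mathcal K=\{\mu\}\cup\bigcup_{j\ge1}\Big(\big(1-\tfrac1j\big)\mu+\tfrac1j\mathcal K_j\Big)
\]
is compact. Its $k$-th piece has diameter at most $2^{2-k}$ and lies within $(\diam M)/k$ of $\mu$. Consequently
\[
\mathcal N\Big(\mathcal K,\frac{2^{-j-1}}j\Big)\ge\#\mathcal K_j,\qquad
\mathcal N(\mathcal K,2^{2-j})\le\sum_{k\le j}\#\mathcal K_k+2^j\diam M+1 .
\]
The lemma follows by monotonicity in $\epsilon$.
\end{proof}

\subsection{Discs with prescribed emergence}
Let $\mathcal E$ be as in Theorem A. If $\mathcal E=\mathcal E_f(\beta)$, take $\mathcal K$ from Lemma \ref{lem:K}. If $\mathcal E=\mathcal E_f$, take $\mathcal K=\mathcal M$. Choose strings $u_1,u_2,\dots$ such that the accumulation set of $(\nu_{u_k})$ is exactly $\mathcal K$.

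Put $S_0'=0$. Inductively, choose $S_k\ge k(S'_{k-1}+|u_k|)$ such that $S_k-S'_{k-1}$ is a positive multiple of $L$, and set
\[
S_k'=S_k+|u_k|\big\lfloor\delta S_k/|u_k|\big\rfloor .
\]
For $\mathbf a=(a_1,a_2,\dots)\in\mathcal A^{\mathbb N}$ we define a sequence of words $\omega(\mathbf a)$. Each time interval $[S_k,S_k')$ is filled with copies of $u_k$; we call these times \emph{forced}. The remaining intervals are filled with the letters $a_1,a_2,\dots$, in this order. Since $S'_{k-1}\le S_k/k$, for all large $T$ we have
\begin{equation}\label{eq:forced}
\#\{\text{forced times in }[0,T]\}\le2\delta T .
\end{equation}
Write $W_{\mathbf a}=W(\omega(\mathbf a))$, and let $\mathbb P$ be the uniform Bernoulli measure on $\mathcal A^{\mathbb N}$.

\begin{lem}\label{lem:emer}
For $\mathbb P$-almost every $\mathbf a$, the whole disc $W_{\mathbf a}$ is contained in $\mathcal E$.
\end{lem}

\begin{proof}
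First consider sequences without insertions. For $(a_j)\in\mathcal A^{\mathbb Z}$, the compact sets $f^{jL}W(a_{1-j}a_{2-j}\cdots)$ decrease to a single point. By \eqref{eq:close}, this defines a continuous map $\mathcal A^{\mathbb Z}\to M$ that intertwines the shift and $f^L$. The ergodic theorem for the Bernoulli shift gives a measure $\nu_*$ such that, for almost every $\mathbf a$, the empirical measures of a point $y_*\in W(a_1a_2\cdots)$ converge to $\nu_*$.

Fix such an $\mathbf a$ and let $y\in W_{\mathbf a}$. For $S_k\le T<S_{k+1}$ put
\[
s_T=\frac{\min(T,S'_k)-S_k}{T}.
\]
Up to time $T$, the orbit of $y$ consists of at most $2k+1=o(T)$ stretches, alternately unforced and forced. We apply \eqref{eq:stat} to each of them. The first $k-1$ forced stretches have total length $o(T)$. The $k$-th has length $s_TT$ and is compared with the periodic orbit of $u_k$, whose period is $o(T)$. The unforced stretches, put end to end, are compared with the first $(1-s_T)T-o(T)$ points of the orbit of $y_*$. It follows that
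\[
d_W\big(\delta_y^T,\ (1-s_T)\nu_*+s_T\nu_{u_k}\big)\to0\qquad\text{as }T\to\infty .
\]
Along $T=S_k'$ we have $s_T\to\theta:=\delta/(1+\delta)$. Hence
\[
(1-\theta)\nu_*+\theta\mathcal K\ \subset\ V(y)\ \subset\ \{(1-s)\nu_*+s\nu:\ s\in[0,1],\ \nu\in\mathcal K\}.
\]
Since $d_W$ is induced by a norm, there is a constant $C$ such that, for $\epsilon<1$,
\[
\mathcal N(\mathcal K,2\epsilon/\theta)\le\mathscr E_{f,y}(\epsilon)\le C\epsilon^{-1}\mathcal N(\mathcal K,\epsilon/2).
\]
By Lemma \ref{lem:K} or Lemma \ref{lem:M}(2), we conclude that $y\in\mathcal E$.
\end{proof}

\section{Hausdorff dimension}\label{sec:dim}

Set
\[
D(\delta)=\sum_{i=1}^l\frac{d_i\lambda_i}{\lambda_i+\delta}-\frac{2(lh+1)\delta}{\lambda_l+\delta}.
\]
By Theorem \ref{thm:LY}(4), $D(\delta)\to d^u_\mu$ as $\delta\to0$. All parts of Theorem A follow from one estimate.

\begin{lem}\label{lem:ball}
There is $C>0$ such that, for every ball $B\subset M$ of radius $r\le1$,
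\[
\mathbb P\{\mathbf a:W_{\mathbf a}\cap B\ne\emptyset\}\le Cr^{D(\delta)} .
\]
\end{lem}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem A]
We use the mass distribution principle in the following form. Suppose that a point of a set $Y$ is assigned to almost every element of a probability space. Suppose also that the elements whose point lies in any given ball of radius $r\le1$ have outer measure at most $Cr^t$. Then $\dim_HY\ge t$.

(1) In Section \ref{sec:words}, take $X\subset U$ and $\rho$ so small that $\Phi_p(Q(\rho))\subset U$. Equip $\mathcal A^{\mathbb N}\times Q^s(\rho)$ with the product of $\mathbb P$ and normalized Lebesgue measure, and consider the map
\[
(\mathbf a,z^s)\mapsto\Phi_p\big(\phi_{\omega(\mathbf a)}(z^s),z^s\big).
\]
By Lemmas \ref{lem:disc} and \ref{lem:emer}, it is continuous and almost surely takes values in $\mathcal E\cap U$. If its value lies in a ball $B$ of radius $r$, then $W_{\mathbf a}$ meets $B$, and $z^s$ lies in a set of diameter at most $2\ell_0r$ determined by $B$. By Lemma \ref{lem:ball}, this has probability at most $C'r^{\dim E^s+D(\delta)}$. Letting $\delta\to0$ proves (1).

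(2) Lemma \ref{lem:disc}, applied to $f^{-1}$, produces unstable discs. In the chart $\Phi_p$ they are graphs of continuous maps $Q^u(\rho)\to Q^s(\rho)$. By Brouwer's fixed point theorem, each of them meets every disc $W_{\mathbf a}$.

For almost every $x\in X_0$, the returns of the backward orbit to $X_0$ define a sequence of words for $f^{-1}$. Its unstable disc contains $x$ and, by \eqref{eq:close} for $f^{-1}$, lies in $W^u(x)$. Assign to $\mathbf a$ a point where this disc meets $W_{\mathbf a}$. Lemmas \ref{lem:emer} and \ref{lem:ball} give $\dim_H(\mathcal E\cap W^u(x))\ge D(\delta)$. Since $\mathcal E$ is invariant and almost every orbit visits $X_0$, this holds for almost every $x\in M$. Now let $\delta\to0$ along a sequence.

(3) Take $\rho$ so small that every full orbit staying within $\rho$ of $\Lambda$ lies in $\Lambda$. Carry out the construction also for $f^{-1}$ and $\mathcal E^-$, with the same charts and the same $p$, $\rho$, $X_0$. This gives a probability $\mathbb P^-$ and unstable discs $W^-_{\mathbf b}$, almost all contained in $\mathcal E^-$. They satisfy Lemma \ref{lem:ball} with an exponent $D^-(\delta)$ that tends to $d^s_\mu$.

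Assign to $(\mathbf a,\mathbf b)$ a point of $W_{\mathbf a}\cap W^-_{\mathbf b}$. Its full orbit stays within $\rho$ of $\supp\mu$, so it almost surely belongs to $\mathcal E\cap\mathcal E^-\cap\Lambda$. It can lie in a ball of radius $r$ only if both discs meet the ball, which has $\mathbb P\times\mathbb P^-$-probability at most $C'r^{D(\delta)+D^-(\delta)}$. Since $d^u_\mu+d^s_\mu=\dim_H\mu$, letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
We may assume that $r$ is small. Let $\Omega$ be the event in the statement, and put
\[
T_0=0,\qquad T_i=\frac{-\log r-C_1}{\lambda_i+\delta}\quad(1\le i\le l).
\]
Then $T_0<T_1<\dots<T_l$. The time interval occupied by the letter $a_j$ in $\omega(\mathbf a)$ does not depend on $\mathbf a$. For $0\le i<l$, let $\kappa_i$ be the number of indices $j$ for which this interval lies in $[T_i,T_{i+1}]$. By \eqref{eq:forced},
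\[
\kappa_iL\ge T_{i+1}-T_i-2\delta T_l-2L,\qquad\sum_{i=0}^{l-1}\kappa_iL\le T_l .
\]

Take one of these $\kappa_i$ indices $j$ and fix $a_1,\dots,a_{j-1}$. This determines the string $u$ that precedes $a_j$ in $\omega(\mathbf a)$, and $u$ satisfies \eqref{eq:window}. By Proposition \ref{prop:alphabet}, the proportion of values of $a_j$ that can be continued to an element of $\Omega$ is at most $e^{-L(h-h_i-2\delta)}$. Multiplying these proportions and using $0\le h-h_i\le h$, we get
\begin{align*}
-\log\mathbb P(\Omega)&\ge\sum_{i=0}^{l-1}\kappa_iL\,(h-h_i-2\delta)\\
&\ge\sum_{i=0}^{l-1}(h-h_i)(T_{i+1}-T_i)-2(lh+1)\delta T_l-2lhL .
\end{align*}
Since $T_0=0$ and $h_l=h$, summation by parts and Theorem \ref{thm:LY}(3) give
\[
\sum_{i=0}^{l-1}(h-h_i)(T_{i+1}-T_i)=\sum_{i=1}^l(h_i-h_{i-1})T_i=\sum_{i=1}^ld_i\lambda_iT_i .
\]
Therefore $-\log\mathbb P(\Omega)\ge D(\delta)(-\log r-C_1)-2lhL$.
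\end{proof}

\section{Proof of Theorem B}\label{sec:sharp}

We start from a product of horseshoes and add a coordinate that sends all unwanted orbits to fixed points.

For an integer $m\ge2$ and $\lambda>\log m$, consider Smale's horseshoe diffeomorphism of $S^2$ with $m$ legs. It is isotopic to the identity, and it is affine with derivative $\pm\operatorname{diag}(e^\lambda,e^{-\lambda})$ on $m$ strips of a square. A point that leaves the square never returns. Every forward orbit either eventually stays in the square, or converges to one of finitely many periodic orbits outside it. The horseshoe is a product of two self-similar Cantor sets of dimension $(\log m)/\lambda$.

Let $n=n_1+\dots+n_l$. Let $g$ be the diffeomorphism of $M_0=(S^2)^n$ that has $n_i$ such factors with parameters $(m_i,\lambda_i)$, for each $i$. Let $\Gamma$ be the product of the $n$ horseshoes and $\mu_0$ the product of their measures of maximal entropy. Every forward $g$-orbit approaches either $\Gamma$ or a fixed compact set $\Gamma'$ disjoint from $\Gamma$. Choose a smooth function $\psi\ge-1$ on $M_0$ that equals $-1$ near $\Gamma$ and $1$ near $\Gamma'$.

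Let $\mathbb T$ be $[-4,4]$ with its endpoints identified. Choose a smooth family $(g_t)_{t\in\mathbb T}$ of diffeomorphisms with $g_t=g$ for $|t|\le2$ and $g_t=\mathrm{id}$ for $|t|\ge3$. Let $\chi$ be a smooth function that equals $1$ on $[-2,2]$, is positive on $(-4,4)$ and vanishes to infinite order at $\pm4$. For small $\kappa>0$, the formula
\[
f(x,t)=(g_{t'}(x),t'),\qquad t'=t+\kappa\chi(t)\big(t^2+\psi(x)\big),
\]
defines a $C^\infty$ diffeomorphism of $M=M_0\times\mathbb T$.

The map $t\mapsto t'$ is increasing, fixes $\pm4$, and satisfies $t'>t$ for $2\le|t|<4$. So every forward orbit $(x_k,t_k)$ either converges to a fixed point, or stays in $M_0\times[-2,2]$ from some time $k_0$ on. In the second case $x_{k+1}=g(x_k)$ for $k\ge k_0$, and
\begin{equation}\label{eq:drift}
\sum_{k=k_0}^{k_1}\big(t_k^2+\psi(x_k)\big)\le\frac4\kappa\qquad\text{for all }k_1\ge k_0 .
\end{equation}
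This rules out $x_k\to\Gamma'$. Thus every irregular point has an iterate in $W^s_{\rm loc}(\Gamma)\times[-2,2]$, where $W^s_{\rm loc}(\Gamma)$ is the set of points whose forward $g$-orbit stays in the product of the squares.

Near $\Gamma\times\{-1\}$, the map $f$ is the product of $g$ with $t\mapsto t+\kappa(t^2-1)$, which has an attracting hyperbolic fixed point at $-1$. Hence $\mu=\mu_0\times\delta_{-1}$ is non-atomic, ergodic and hyperbolic, with $\dim E^s=n+1$, and its support is locally maximal. Its conditional measures on the manifolds $W^i$ are products of uniform Cantor measures. This gives statement (1), and
\[
\dim_H\mu=\dim_H\Gamma=\overline{\dim}_B\Gamma=2d^u_\mu .
\]

The set $W^s_{\rm loc}(\Gamma)\times[-2,2]$ is a product of $n+1$ intervals and of self-similar Cantor sets of total dimension $d^u_\mu$. So the irregular set has dimension at most $\dim E^s+d^u_\mu$. On a local unstable manifold of $\supp\mu$, the irregular points lie in $\supp\mu$ and form a set of dimension at most $d^u_\mu$. By invariance, the same bound holds on global unstable manifolds. Finally, $\dim_H\supp\mu=\dim_H\mu$. Together with Theorem A, these three bounds prove (2).

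If $y$ is irregular, every measure in $V(y)$ is invariant and supported on $\Gamma\times[-2,2]$, hence on $\Gamma\times\{-1,1\}$. This set has box dimension $\dim_H\mu$, so (3) follows from \eqref{eq:box}. \qed

\begin{remark}\label{rem:zero}
The same construction shows that Theorem A fails if one zero exponent is allowed. Take $n=1$ and a uniquely ergodic subshift $K\subset\Gamma$ of positive entropy \cite{Gr}, and let $\psi\ge0$ vanish exactly on $K$. By \eqref{eq:drift}, every forward orbit converges to a fixed point or to $K\times\{0\}$. So $f$ has an ergodic measure of positive entropy with exponents $\lambda_1,0,-\lambda_1$, and no irregular point. We claim no novelty for this phenomenon; compare the smooth counterexamples of Lin and Tian \cite{LT} to Katok's intermediate entropy conjecture.
\end{remark}

\end{document}
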